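\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Mod}{Mod}
\title{Quasiregular mappings with prescribed modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
If $f$ is quasiregular, then $\log|f|$ is $\A$-subharmonic for an operator $\A$ of type $n$. We prove an asymptotic converse in all dimensions $n\ge3$. On relatively compact subdomains, every $\A$-subharmonic function is a limit of functions $N^{-1}\log|f_N|$, where the $f_N$ are $K$-quasiregular and $K$ depends only on the dimension and the ellipticity. For $\A$-harmonic functions, the mappings have no zeros and the convergence is uniform. The coefficients need only be measurable.

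We also obtain global versions, for entire solutions of polynomial growth and, with bounded error, for regular weights. The latter shows that Luecking's condition characterizes Bergman embeddings with loss for quasiregular mappings of large distortion. This answers a question of Das~\cite{Das}.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega\subset\R^n$ be a domain, where $n\ge3$ throughout. We call a continuous $f\in W^{1,n}_{\rm loc}(\Omega,\R^n)$ \emph{$K$-quasiregular} when $|Df|^n\le KJ_f$ almost everywhere; constants are allowed. An \emph{operator of type $n$ with constant $L$} is a Carath\'eodory mapping $\A:\Omega\times\R^n\to\R^n$ which is strictly monotone, odd, and positively homogeneous of degree $n-1$ in the second variable, and satisfies
\[
 \A(x,\xi)\cdot\xi\ge|\xi|^n,\qquad |\A(x,\xi)|\le L|\xi|^{n-1}.
\]
The $\A$-harmonic and $\A$-subharmonic functions are those associated with the equation $\dv\A(x,\nabla u)=0$, as in~\cite{HKM}.

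By a theorem going back to Reshetnyak, if $f$ is nonconstant and $K$-quasiregular, then $\log|f|$ is $\A$-subharmonic, and $\A$-harmonic off the zeros of $f$, for an operator with constant $L(n,K)$; see~\cite[Chapter~14]{HKM}. Much of the theory rests on this fact. It gives the local estimates behind the Bergman theory of Oleinik and Vuorinen~\cite{OV} and Das~\cite{Das}. Eremenko and Lewis~\cite{EL} derived Rickman's Picard theorem from it, by studying uniform limits of $\A$-harmonic functions.

In the plane one can also go back from potentials to mappings. The theorems of Azarin~\cite{Az} and Yulmukhametov~\cite{Yu} approximate a subharmonic function by $\log|f|$ with $f$ holomorphic, and so reduce many existence problems to potential theory. In space there are no conjugate functions, sums or products, and quasiregular mappings with given growth have been built case by case. Examples are the mappings with omitted values of Rickman~\cite{Ri85} and Drasin and Pankka~\cite{DP}, and the counterexamples to the Denjoy theorem of Holopainen and Rickman~\cite{HR} and Drasin~\cite{Dr}. We know of no general result in this direction, even for $n$-harmonic functions.

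Our main theorem shows that every potential comes, asymptotically, from quasiregular mappings.

\begin{theorem}\label{thm:main}
For every $L\ge1$ there is $K=K(n,L)$ with the following property. Let $u$ be $\A$-subharmonic in $\Omega$, where $\A$ has type $n$ and constant $L$, and let $D\Subset\Omega$ be a domain. Then there are $K$-quasiregular mappings $f_N:D\to\R^n$ such that
\[
 \frac1N\log|f_N|\longrightarrow u\quad\text{in }L^1(D)\qquad(N\to\infty).
\]
If $u$ is $\A$-harmonic, the $f_N$ can be chosen without zeros and so that the convergence is uniform on $D$.
\end{theorem}

Conversely, every such limit is subharmonic, respectively harmonic, for some operator of type $n$ (Proposition~\ref{prop:limits}). Thus the theorem characterizes these limits. An exact representation is impossible in general, since a nonconstant $\A$-harmonic function can vanish on an open set~\cite{Ma}.

The next theorem is a global version, in the spirit of Azarin's theorem. The distortion does not depend on the order of growth.

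\begin{theorem}\label{thm:entire}
Let $u$ be $\A$-harmonic in $\R^n$, where $\A$ has type $n$ and constant $L$. Suppose that $u(x)=O(|x|^\beta)$ at infinity for some $\beta>0$. Then there is a $K(n,L)$-quasiregular mapping $f:\R^n\to\R^n\setminus\{0\}$ with
\[
 \log|f(x)|=u(x)+o(|x|^\beta)\qquad(x\to\infty).
\]
\end{theorem}

For regular potentials the error is bounded. Call a continuous $u\in W^{1,n}_{\rm loc}(\Omega)$ an \emph{$L$-subsolution} if it has a \emph{flux}, that is, a measurable vector field $\sigma$ with
\begin{equation}\label{eq:flux}
 \sigma\cdot\nabla u\ge|\nabla u|^n,\qquad |\sigma|\le L|\nabla u|^{n-1},\qquad \dv\sigma\ge0.
\end{equation}
Call it an \emph{$L$-solution} if $\dv\sigma=0$. A continuous $\A$-subharmonic function has the flux $\A(x,\nabla u)$.

\begin{theorem}\label{thm:bounded}
There is $\kappa=\kappa(n,L)>0$ with the following property. Let $u$ be an $L$-subsolution in $\Omega$, and let $r$ be $\kappa$-Lipschitz with $0<r(x)\le\kappa\dist(x,\partial\Omega)$. If
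\begin{equation}\label{eq:regular}
 A^{-1}\le\max_{\overline B(x,r(x))}u-u(x)\le A\qquad(x\in\Omega),
\end{equation}
then there are $K$-quasiregular mappings $f,g:\Omega\to\R^n$ with
\[
 C^{-1}e^u\le|f|+|g|\le Ce^u .
\]
Here $K$ and $C$ depend only on $n,L,A$. If $u$ is an $L$-solution, one can take $f=g$.
\end{theorem}

We apply this to Bergman spaces on the unit ball $\B$. Put $\delta(x)=1-|x|$. For $\alpha>-1$, let $A^p_{K,\alpha}$ be the class of $K$-quasiregular mappings with $\|f\|_{p,\alpha}^p=\int_\B|f|^p\delta^\alpha\,dx<\infty$. Fix a covering of $\B$ by hyperbolic balls $\Delta_j$ of equal radius with separated centers $a_j$.

\begin{theorem}\label{thm:bergman}
Let $0<q<p<\infty$ and $\alpha>-1$. There is $K_0=K_0(n,p,\alpha)$ such that, for $K\ge K_0$, a positive Borel measure $\mu$ on $\B$ satisfies
\begin{equation}\label{eq:embedding}
 \int_\B|f|^q\,d\mu\le C\|f\|_{p,\alpha}^q\qquad(f\in A^p_{K,\alpha})
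\end{equation}
if and only if
\begin{equation}\label{eq:luecking}
 \bigl(\mu(\Delta_j)\,\delta(a_j)^{-(n+\alpha)q/p}\bigr)_j\in\ell^{p/(p-q)}.
\end{equation}
\end{theorem}

For holomorphic functions this is due to Luecking~\cite{Lu}, whose proof uses random sums. Sufficiency for quasiregular mappings is in~\cite{OV}. Das~\cite{Das} showed that necessity can fail for $K=1$, and asked whether it holds in larger distortion classes.

The proofs have an analytic and a topological part. We first replace the flux of $u$ by a flow on a finite graph which visits every cube of a mesh, even where $u$ is constant. We then send a thin column along each path of this flow, and use it to remove the folds of a piecewise linear mapping. Carried out once, this replaces $u$ by a subsolution whose gradient is bounded away from zero. Carried out again, on a finer mesh, it produces a quasiregular mapping. The folds are removed with the simple covers of Rickman~\cite{Ri85}. Related extension theorems for branched covers are due to Berstein and Edmonds~\cite{BE} and to Pankka and Wu~\cite{PW}, who also allow simple covers to be added on the boundary. The statement we need has a short direct proof.

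Section~\ref{sec:local} contains the local estimates. The graph is constructed in Section~\ref{sec:networks}, and the piecewise linear mappings in Section~\ref{sec:chambers}. Theorems~\ref{thm:main}--\ref{thm:bounded} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:bergman} in Section~\ref{sec:bergman}. Appendix~\ref{app} contains the proof of the topological lemma.

\section{Local estimates and flow lines}\label{sec:local}

The letters $c$ and $C$ stand for positive constants depending only on the parameters of the statement at hand, and $\asymp$ means comparability with such constants. We write $n'=n/(n-1)$.

\subsection{Subsolutions and their limits}

Every flux comes from an operator. Indeed, assume the first two conditions in \eqref{eq:flux}. Where $\xi=\nabla u\ne0$, put
\begin{equation}\label{eq:operator}
 b=(\sigma\cdot\xi)^{(2-n)/n}\sigma,\qquad
 G=\frac{b\otimes b}{b\cdot\xi}+\mathrm{Id}-\frac{\xi\otimes\xi}{|\xi|^2},
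\end{equation}
and put $G=\mathrm{Id}$ elsewhere. The eigenvalues of $G$ are comparable to one, and the operator $\A(x,\zeta)=(G\zeta\cdot\zeta)^{(n-2)/2}G\zeta$ satisfies $\A(x,\nabla u)=\sigma$. Hence the estimates of~\cite[Chapter~3]{HKM} apply to $L$-subsolutions. Besides the maximum principle and Caccioppoli's inequality, we use, for balls with $2B\Subset\Omega$,
\begin{gather}
 \sup_B(u-k)_+^n\le\frac C{|B|}\int_{2B}(u-k)_+^n\,dx,\label{eq:sup}\\
 \int_B|\nabla\log(k-u)|^n\,dx\le C\qquad\text{if }u<k\text{ on }2B.\label{eq:log}
\end{gather}

The following compactness statement is the easy converse of Theorem~\ref{thm:main}; compare~\cite{EL}. It is not used later.

\begin{proposition}\label{prop:limits}
Let $f_j$ be $K$-quasiregular, let $\eps_j>0$, and suppose that $u_j=\eps_j\log|f_j|\to u$ in $L^1_{\rm loc}$. Then $u$ agrees almost everywhere with an $\A$-subharmonic function, for an operator of type $n$ with constant $L(n,K)$. If the $f_j$ have no zeros and the convergence is locally uniform, then $u$ is $\A$-harmonic.
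\end{proposition}

\begin{proof}
Fix $k$, and put $v_j=\max(u_j,-k)$ and $v=\max(u,-k)$. The $v_j$ are subsolutions with a common constant. Locally they are bounded in $L^\infty\cap W^{1,n}$, their fluxes $\sigma_j$ are bounded in $L^{n'}$, and the measures $\dv\sigma_j$ are bounded. Pass to a subsequence with $\sigma_j\rightharpoonup\sigma$ and $v_j\to v$ almost everywhere. Let $\eta\ge0$ be a cutoff and $E_j=\{|v_j-v|<t\}$. Testing with $\eta$ times the truncation of $v_j-v$ at the levels $\pm t$ gives
\[
 c\int_{E_j}\eta\bigl(|\nabla v_j|^n+|\sigma_j|^{n'}\bigr)
 \le\int_{E_j}\eta\,\sigma_j\cdot\nabla v_j
 \le\int_{E_j}\eta\,\sigma_j\cdot\nabla v+O(t).
\]
Let $j\to\infty$ and then $t\to0$. Since $\mathbf 1_{E_j}\to1$, lower semicontinuity yields $c(|\nabla v|^n+|\sigma|^{n'})\le\sigma\cdot\nabla v$. Also $\dv\sigma\ge0$. Along a diagonal subsequence, the fields obtained for $k$ and for $k'>k$ agree on $\{u>-k\}$. So \eqref{eq:operator} gives one operator for which all the functions $\max(u,-k)$ are subsolutions, and the first assertion follows from~\cite[Chapter~7]{HKM}. In the second case no truncation at $-k$ is needed, and $\dv\sigma=0$.
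\end{proof}

\subsection{Flow lines}

From now on $U$ is a bounded open set, and $u$ is an $L$-subsolution near $\overline U$ with flux $\sigma$. The \emph{rise} of an oriented arc is the increment of $u$ along it, and $\Mod$ is the conformal modulus.

\begin{lemma}\label{lem:flow}
There is a finite measure $\pi$ on oriented rectifiable arcs, called flow lines, with the following properties.
\begin{enumerate}
\item The function $u$ is nondecreasing along each flow line. For Borel functions $\varphi\ge0$ vanishing outside $U$,
\[
 \int\varphi|\sigma|\,dx=\iint_\gamma\varphi\,ds\,d\pi(\gamma),\qquad
 \int\varphi\,\sigma\cdot\nabla u\,dx=\iint_\gamma\varphi\,du\,d\pi(\gamma).
\]
Moreover, $du/ds\ge|\nabla u|/L$ almost everywhere on each flow line.
\item No flow line ends in $U$. If $u$ is a solution, none begins in $U$.
\item Let $\Gamma$ be a family of arcs in $U$ with lengths bounded below. Select measurably, on each flow line, nonoverlapping subarcs which belong to $\Gamma$ and have rise at most $H$. If $m$ is the $\pi$-integral of the number of selected arcs, then
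\begin{equation}\label{eq:modulus}
 m\le CH^{n-1}\Mod\Gamma .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta\ge0$ be a cutoff equal to one near $\overline U$. Then $\zeta\sigma$ is integrable and its divergence is a finite measure. By Smirnov's theorem~\cite[Theorem~C]{Sm}, such a field is the sum, without cancellation, of a divergence-free field and a superposition of simple rectifiable arcs. The initial and terminal points of the arcs are distributed as the positive and negative parts of the divergence. The divergence-free part has the form $\chi\zeta\sigma$ with $0\le\chi\le1$. It satisfies $\int\chi\zeta\sigma\cdot\nabla u=0$, and therefore vanishes by \eqref{eq:flux}.

Almost every arc has tangent $\sigma/|\sigma|$. Since $\zeta\sigma\in L^{n'}$, families of modulus zero are $\pi$-null, so $u$ is absolutely continuous and obeys the chain rule along almost every arc. After discarding a null set, we obtain (1) and (2).

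For (3), let $g\le|\sigma|$ be the density of the integrated length measure of the selected arcs. Since $du/ds\ge c|\sigma|^{1/(n-1)}$,
\[
 \int g^{n'}\le\int g|\sigma|^{1/(n-1)}\le CHm .
\]
If $\varphi$ is admissible for $\Gamma$, then $m\le\int\varphi g\le\|\varphi\|_n(CHm)^{1/n'}$. This is \eqref{eq:modulus}.
\end{proof}

\subsection{Meshes}

Let $r:\R^n\to(0,\infty)$ be $\kappa$-Lipschitz. The \emph{mesh} of $r$ consists of the maximal closed dyadic cubes $Q$ with $\diam Q\le\frac14\min_Qr$. Their side lengths satisfy $\ell(Q)\asymp r$ on $Q$. Two cubes which touch are \emph{neighbors}, or one \emph{step} apart. If $\kappa\le c(n)/R$, then the side lengths of cubes at most $R$ steps apart differ by a factor of at most two. In each statement below, $\kappa$ is assumed so small, in terms of the parameters of that statement, that this applies to the bounded chains of cubes in its proof.

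The \emph{depth} of a cube is the least number of steps to a cube not contained in $U$. A cube is \emph{deep} if its depth exceeds a constant depending only on the parameters. This constant may be increased finitely many times in the course of an argument.

For cubes contained in $U$, put
\[
 h(Q)=\max_Qu,\qquad
 \lambda(Q)=\max\{|h(Q')-h(Q)|:Q'\subset U\text{ a neighbor of }Q\}.
\]
The \emph{amplitude} $\Lambda(Q)$ is the number
\[
 \max_{Q'\subset U}16^{-d(Q,Q')}\lambda(Q')
\]
rounded up to an integer power of two, where $d$ counts steps through cubes contained in $U$. We discard the connected families of cubes on which $h$ is constant, so that $\Lambda>0$. For neighbors,
\begin{equation}\label{eq:slow}
 \Lambda(Q')\le16\Lambda(Q),\qquad|h(Q')-h(Q)|\le\Lambda(Q).
\end{equation}
Moreover, for each $Q$,
\begin{equation}\label{eq:dichotomy}
 \Lambda(Q)<2\lambda(Q)\quad\text{or}\quad\Lambda(P)=16\Lambda(Q)\text{ for some neighbor }P.
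\end{equation}

\begin{lemma}\label{lem:continuum}
Let $Q$ be deep. If $u\le k$ on an arc in $U$ which meets $Q$ and has diameter at least $\ell(Q)/2$, then $k\ge h(Q)-C\Lambda(Q)$.
\end{lemma}

\begin{proof}
Let $B$ be the ball concentric with $Q$ of radius $2\diam Q$, and put $v=\sup_{2B}u-u+\Lambda(Q)$. By the maximum principle, $u>h(Q)-\Lambda(Q)$ on a connected set joining $Q$ to $\partial B$. There $v\le C\Lambda(Q)$, by \eqref{eq:slow}. On the given arc, $v\ge h(Q)-k$. Two continua in $B$ with diameters comparable to $\ell(Q)$ form a condenser in $B$ of conformal capacity at least $c(n)$. Hence \eqref{eq:log} bounds the ratio $(h(Q)-k)/\Lambda(Q)$ from above.
\end{proof}

\section{Networks}\label{sec:networks}

Suppose that real numbers $h(Q)$ and powers of two $\Lambda(Q)$ are given for the deep cubes of a mesh. A \emph{network with constant $E$} is a finite directed graph with positive edge weights $\phi(e)$ and the properties below. Its vertices are called \emph{stations}. Each station $v$ has a cube $Q_v$ and a height $h_v\in\R$, and we write $\Lambda_v=\Lambda(Q_v)$.
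\begin{itemize}
\item[(N1)] Neighbors satisfy $\Lambda(Q')\le E\Lambda(Q)$ and $|h(Q')-h(Q)|\le E\Lambda(Q)$.
\item[(N2)] Each cube has at most $E$ stations, and $|h_v-h(Q_v)|\le E\Lambda_v$.
\item[(N3)] If $e$ is an edge from $v$ to $v'$, then $Q_v$ and $Q_{v'}$ are at most $E$ steps apart, and
\[
 h_{v'}-h_v\ge\Lambda_v/E,\qquad\phi(e)\le E\Lambda_v^{n-1}.
\]
\item[(N4)] At each station of a deep cube, the outflow is at least the inflow.
\item[(N5)] Each deep cube $Q$ has a station with outflow at least $\Lambda(Q)^{n-1}/E$.
\end{itemize}
Parallel edges are merged. The network is \emph{balanced} if equality holds in (N4).

\begin{proposition}\label{prop:network}
For the numbers $h,\Lambda$ associated with an $L$-subsolution $u$, there is a network with constant $E=E(n,L)$. It is balanced if $u$ is an $L$-solution.
\end{proposition}

\begin{proof}
We use two small constants, choosing first $\eta$ and then $\eps$. The constants $c,C,C_1,C_2,R$ below are independent of both. Call a cube \emph{working} if its depth exceeds a large dimensional constant.

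\emph{Step 1: cutting the flow lines.} Assign to each point one cube containing it. On a flow line, let $x_0$ be the initial point. If $x_i$ belongs to $Q$, let $x_{i+1}$ be the first later point at distance $\ell(Q)$ from $x_i$, or the terminal point if there is none. The arcs between consecutive cut points are called \emph{pieces}.

Suppose that $i\ge1$ and that $x_i$ belongs to a working cube $Q$. Since $u\le u(x_i)$ on the preceding piece, Lemma~\ref{lem:continuum} and \eqref{eq:slow} give a constant $C_1\ge1$ with
\begin{equation}\label{eq:C1}
 |u(x_i)-h(Q)|\le C_1\Lambda(Q),\qquad|u(x_{i+1})-h(Q)|\le C_1\Lambda(Q).
\end{equation}
Represent $x_i$ by the station in $Q$ whose height is $u(x_i)$ rounded down to a multiple of $\eps\Lambda(Q)$. Represent all other cut points by one auxiliary vertex $*$. Each piece becomes an edge, weighted by $\pi$, and inflow equals outflow at every station.

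A piece leaving a station of $Q$ is \emph{slow} if its rise is less than $\sqrt\eps\,\Lambda(Q)$. By \eqref{eq:modulus} and \eqref{eq:C1}, the pieces leaving the stations of $Q$ have total weight at most $C\Lambda(Q)^{n-1}$, and the slow ones have total weight at most
\begin{equation}\label{eq:slowweight}
 C\bigl(\sqrt\eps\,\Lambda(Q)\bigr)^{n-1}.
\end{equation}
Along the other pieces, the height of the station increases by at least $\sqrt\eps\,\Lambda(Q)/2$.

\emph{Step 2: a flow through every cube.} Give each working cube two new stations $Q^\pm$, at heights $h(Q)\pm3C_1\Lambda(Q)$. If $Q$ has a working neighbor $P$ with $\Lambda(P)=16\Lambda(Q)$, choose one and call it the parent of $Q$. Otherwise call $Q$ a root. Let $S(Q)$ be the sum of $\Lambda^{n-1}$ over $Q$ and its descendants. A cube has at most $4^n$ neighbors and $4^n16^{1-n}\le1/4$, so $S(Q)\le2\Lambda(Q)^{n-1}$.

Add the edge $Q^-\to Q^+$ with weight $\eta\Lambda(Q)^{n-1}$. If $Q$ has a parent $P$, add also $P^-\to Q^-$ and $Q^+\to P^+$, with weight $\eta S(Q)$. By \eqref{eq:slow}, these two edges increase the height by at least $\Lambda(P)$. The new stations are balanced, except that each root $P$ lacks an inflow $\eta S(P)$ at $P^-$ and the same outflow at $P^+$.

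\emph{Step 3: feeding the roots.} Let $P$ be a deep root and write $\Lambda=\Lambda(P)$. By \eqref{eq:dichotomy}, it has a neighbor $P'$ with $|h(P)-h(P')|>\Lambda/2$. Let $k$ be the smaller of $h(P)$ and $h(P')$. Then $(u-k)_+$ vanishes on one of the two cubes and exceeds $\Lambda/2$ somewhere on the other. Take a ball $B$ of radius $C\ell(P)$ with $P\cup P'\subset\frac12B$, and let $\Gamma_P$ be the set of flow lines meeting $B\cap\{u>k\}$. By \eqref{eq:sup}, Poincar\'e's inequality, and Lemma~\ref{lem:flow},
\[
 c\Lambda^n\le\int_{B\cap\{u>k\}}\sigma\cdot\nabla u\,dx
 \le\bigl(\sup_Bu-k\bigr)\pi(\Gamma_P)\le C\Lambda\,\pi(\Gamma_P).
\]
Thus $\pi(\Gamma_P)\ge c\Lambda^{n-1}$.

Choose $C_2\ge5C_1$ with $|u-h(P)|<C_2\Lambda$ on $B\cap\{u>k\}$. On each line of $\Gamma_P$, the condition $|u-h(P)|\le C_2\Lambda$ defines a subarc meeting $B$. By \eqref{eq:modulus}, the lines whose subarc leaves $RB$ have measure at most $C\Lambda^{n-1}(\log R)^{1-n}$. Fix $R$ so that the remaining lines have measure at least $c\Lambda^{n-1}$.

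Extend each remaining subarc to the adjacent cut points. It becomes a path in our graph from a vertex $v$ to a station $v'$. Flow lines do not end in $U$, so for small $\eps$ we have $h_{v'}\ge h(P)+4C_1\Lambda$. Similarly, either $h_v\le h(P)-4C_1\Lambda$ or $v=*$, and the second case does not occur for solutions. Remove a fixed fraction of the weight of each such path, and put it on the edges $v\to P^-$ and $P^+\to v'$. Choose the fraction so that the total amount is $\eta S(P)$. This balances $P^\pm$ and preserves the balance at all other stations. The fraction is at most $C\eta$, and each piece is used by boundedly many roots. We fix $\eta$ so small that all weights stay nonnegative.

\emph{Step 4: removing the slow pieces.} Suppose that a slow piece joins a station $v$ of $Q$ to a station $v'$. Replace it by the edges $v\to Q^+$ and $Q^-\to v'$, each with its remaining weight, and subtract that weight from $Q^-\to Q^+$. No balance changes. By \eqref{eq:C1}, both new edges increase the height by at least $\Lambda(Q)$. By \eqref{eq:slowweight}, we can fix $\eps$ so small that $Q^-\to Q^+$ keeps half of its weight. This gives (N5).

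Finally, delete $*$ and its edges. No edge leads from a deep station to $*$, and for a solution none leads from $*$ to a deep station. This gives (N4) and the last assertion. Conditions (N1)--(N3) hold by construction.
\end{proof}

We next reorganize the flow into paths with a large gain in height. A \emph{route} is a directed path $\rho$ in the network, with a weight $\phi_\rho>0$, which is labelled either \emph{ordinary} or \emph{source}. Several routes may follow the same path.

\begin{lemma}\label{lem:routes}
Given a network with constant $E$ and a number $T>E$, there are $J=J(n,E,T)$ and a family of routes with the following properties.
\begin{itemize}
\item[(R1)] Each route has at most $J$ edges, each station lies on at most $J$ routes, and $\phi_\rho\le J\Lambda_v^{n-1}$ for $v\in\rho$.
\item[(R2)] At each deep station, the routes ending there have the same total weight as the ordinary routes starting there. If the network is balanced, there are no source routes.
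\item[(R3)] Each deep cube $Q$ \emph{owns} a route through one of its stations, of weight at least $\Lambda(Q)^{n-1}/J$. This route ends at height at least $h(Q)+T\Lambda(Q)$. If it is ordinary, it starts at height at most $h(Q)-T\Lambda(Q)$. Different cubes own different routes.
\end{itemize}
\end{lemma}

\begin{proof}
The graph has no cycles, by (N3). So $\phi$ is a sum of weighted paths which start at stations with excess outflow and end at stations with excess inflow. The latter are not deep. Fix a deep cube $Q$ and write $\Lambda=\Lambda(Q)$. The paths through the station in (N5) have total weight at least $\Lambda^{n-1}/E$. On each of them, the stations with $|h_v-h(Q)|<T\Lambda$ form a subpath, its \emph{core}.

Surround $Q$ by $j+2$ concentric annuli of equal width $C\ell(Q)$, so wide that no edge jumps over one. Let $m$ be the weight of the paths whose cores cross all of them, and let $g(e)$ be the weight which these cores put on $e$. Write $\Delta h(e)$ for the gain in height along $e$. By (N3), $g(e)\le C\Delta h(e)^{n-1}$, whence
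\[
 \sum_eg(e)^{n'}\le C\sum_eg(e)\Delta h(e)\le CmT\Lambda .
\]
At most $Ci^{n-1}$ edges start in the $i$th annulus, and their loads $g(e)$ add up to at least $m$ for $i\le j$. By H\"older's inequality,
\[
 \sum_eg(e)^{n'}\ge c\sum_{i=1}^j\frac{m^{n'}}i\ge cm^{n'}\log j .
\]
Therefore $m\le C(T\Lambda/\log j)^{n-1}$. Fix $j=j(n,E,T)$ so that $m\le\Lambda^{n-1}/(2E)$.

Extend each remaining core by one edge at both ends, whenever its path continues. It always continues forward, because $Q$ is deep. There are boundedly many possible results, so one of them, $\rho_Q$, occurs with weight at least $c\Lambda^{n-1}$. Label it ordinary if it starts at height at most $h(Q)-T\Lambda$. Otherwise label it source; its first station then has excess outflow at least $c\Lambda^{n-1}$.

Give each $\rho_Q$ the weight $c'\Lambda(Q)^{n-1}$. For small $c'$, these routes use at most the weight of each edge, and the source routes use at most the excess of each station. Regard the unused weight on each edge as an ordinary route. At a deep station with unused excess, split each ordinary route starting there into an ordinary and a source route, in the proportion required by (R2). If an owned route is split, its owner keeps the heavier part.
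\end{proof}

\section{Chambers}\label{sec:chambers}

A piecewise linear (PL) mapping is \emph{nondegenerate} if it is injective on each simplex of some triangulation on which it is affine. It is \emph{positive} if, in addition, it preserves orientation on each simplex of top dimension.

\subsection{The filling lemma}

Let $M\ge2$ and $\Sigma=\partial[-M,M]^n$. Identify the face $\{x_1=M\}$ with $\Pi=[-M,M]^{n-1}$, and put $I=[-1,1]^{n-1}\subset\Pi$. Orient $\R\times\Sigma$ so that $(t,y)\mapsto e^ty$ preserves orientation. We call $t$ the \emph{height}. The \emph{capped cylinder} is $[a,b]\times\Sigma$ with the solid cube $[-M,M]^n$ attached along $\{a\}\times\Sigma$.

\begin{lemma}\label{lem:filling}
There are positive PL mappings $\psi_m:I\to\Sigma$, $m\ge1$, which equal the inclusion near $\partial I$, take almost every value $m+2$ more times than the inclusion does, and have the following property.

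Let $W\subset\R^n$ be a compact polyhedron which is the closure of its connected interior, and let $F:W\to[a,b]\times\Int\Pi$ be a nondegenerate PL mapping. Suppose that $F$ maps a polyhedron $\mathcal C\subset W$ by a positive homeomorphism onto $[a',b]\times I$, where $a\le a'<b$. Suppose also that the set $W_0=F^{-1}(\{a,b\}\times\Pi)$ lies in $\partial W$ and has $\mathcal C$ as a neighborhood in $W$. Let $Y=[a,b]\times\Sigma$ if $a'=a$, and let $Y$ be the capped cylinder if $a'>a$. Then, for all sufficiently large $m$, there is a positive PL mapping $G:W\to Y$ with
\[
 G=(\mathrm{id}\times\psi_m)\circ F\ \text{ on }W_0,\qquad G=F\ \text{ on }\partial W\setminus W_0 .
\]
\end{lemma}

The proof is in Appendix~\ref{app}. The essential point is that $\psi_m$ does not depend on $W$ or $F$.

\subsection{Boxes and columns}\label{sec:columns}

Consider a network with constant $E$ and routes satisfying (R1)--(R3). The number $T=T(n,E)$ will be fixed below. We construct a nondegenerate PL mapping $F=(t,y)$ from the union of the deep cubes into $\R\times\R^{n-1}$.

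Uniformity is obtained as follows. Two local configurations have the same \emph{type} if they agree after a translation and a dilation of the domain, and a vertical translation and a dilation of the range. At each stage the number of types will be bounded in terms of $n,E,J$, and we make one choice for each type. To ensure this, all prescribed heights in a cube $Q$ are taken in $\eta\Lambda(Q)\mathbb Z$, where $\eta=\eta(n,E,J)$ is a small power of two. Recall that $\ell$ and $\Lambda$ are powers of two, with bounded ratios between neighbors.

\emph{Boxes.} Fix a positive PL mapping $\chi:I\to\R^{n-1}$ and disjoint PL balls $I_1,\dots,I_{2J}\subset\Int I$, each of which $\chi$ maps homeomorphically onto $I$. Since $n-1\ge2$, a winding map with branch values away from $I$ will do. For the stations $v$ choose disjoint small cubes $X_v\subset\Int Q_v$, called \emph{boxes}. In coordinates $(x_1,x')\in[-1,1]\times I$ on $X_v$, put
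\[
 F(x_1,x')=\bigl(h_v'+\eta\Lambda_vx_1,\ \Lambda_v\chi(x')\bigr),
\]
where $h_v'$ is $h_v$ rounded to $\eta\Lambda_v\mathbb Z$.

\emph{Columns.} Join the cubes at the ends of each edge by a chain of at most $C(n)E$ cubes, in which consecutive cubes share an $(n-1)$-cube. Each route $\rho$ then follows a chain of cubes. Let $\Lambda_\rho$ be the least amplitude on this chain. For every passage of a route from one cube to the next, choose a small $(n-1)$-cube, a \emph{door}, in the interior of the common face. All doors are disjoint. Map each door affinely onto $\{t\}\times\Lambda_\rho I$, with the orientation given by the direction of passage. Choose the heights $t$ to increase strictly along the route and, along an edge $v\to v'$, to lie strictly between the top of $F(X_v)$ and the bottom of $F(X_{v'})$. This is possible by (N3).

Give $\rho$ also an initial door in the top face of its first box, and a terminal door in the bottom face of its last box. Each is the part of one of the balls $\{\pm1\}\times I_i$ on which $y\in\Lambda_\rho I$, and different doors use different balls.

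Inside each cube, join consecutive doors of each route by a PL embedded copy of $[0,1]\times I$ which extends their parametrizations. This is possible by the disc theorem~\cite[Chapter~3]{RS}, because the orientations agree. Since $n\ge3$, these tubes can be taken to be disjoint regular neighborhoods of arcs, outside the boxes. The closure of the rest of the cube, its \emph{bulk}, then has connected interior. The tubes of $\rho$ form a \emph{column} $\mathcal C_\rho$. Interpolating the height linearly in each tube, we obtain a positive homeomorphism
\[
 F:\mathcal C_\rho\to[a_\rho,b_\rho]\times\Lambda_\rho I .
\]

\emph{Extension.} Send each corner of a cube $Q$ to a point $(t,0)$ with $t$ a rounded value of $h(Q)$, using one of the cubes at that corner. Extend $F$ over the faces of the mesh in order of increasing dimension, and finally over the bulks. At each stage, triangulate so that the part already treated is a full subcomplex, and send the new vertices to generic points close to the convex hull of the previous values on that cell. The result is nondegenerate.

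The heights prescribed in $Q$ come from stations at most $C(n)E$ steps away. By (N1) and (N2), they differ from $h(Q)$ by at most $C(n,E)\Lambda(Q)$, \emph{however long or numerous the routes are}. We may therefore fix $T=T(n,E)$ at the outset so that
\begin{equation}\label{eq:range}
 |t-h(Q)|\le\tfrac12T\Lambda(Q)\qquad\text{on }Q .
\end{equation}
From here on all constants depend only on $n$ and $E$.

\emph{Chambers.} The \emph{chamber} $W_\rho$ is the column $\mathcal C_\rho$, together with the bulk of $Q$ if $Q$ owns $\rho$. The boxes and chambers have disjoint interiors and cover the deep cubes. Choose $M$ with $|y|<M\Lambda_\rho$ on every $W_\rho$. By (R3) and \eqref{eq:range}, the heights on the bulk in $W_\rho$ are smaller than $b_\rho$, and they are larger than $a_\rho$ if $\rho$ is ordinary. Hence Lemma~\ref{lem:filling} applies to $F/\Lambda_\rho$ on $W_\rho$. For a source route we take $a$ below all heights on the chamber, and use the capped cylinder.

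There are boundedly many types, so one value of $m$ works for all chambers. Scaling back, we obtain positive PL mappings $G_\rho$ from $W_\rho$ into cylinders, or capped cylinders, with cross-section $\Lambda_\rho\Sigma$. On $W_\rho\cap Q$,
\begin{equation}\label{eq:singular}
 \text{all singular values of }DG_\rho\text{ are comparable to }\Lambda(Q)/\ell(Q).
\end{equation}
The same is true of $F$ on boxes and columns. On $\partial W_\rho$ we have $G_\rho=F$, except on the terminal door and, for an ordinary route, on the initial door.

\subsection{A subsolution with nonvanishing gradient}

When the amplitude varies, the mappings $G_\rho$ have different targets. Their heights and fluxes can nevertheless be joined.

\begin{proposition}\label{prop:regularize}
Given a network with constant $E$, there is a locally Lipschitz $L'$-subsolution $w$ on the interior of the union of the deep cubes such that
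\begin{equation}\label{eq:w}
 |w-h(Q)|\le C\Lambda(Q),\qquad|\nabla w|\asymp\Lambda(Q)/\ell(Q)\qquad\text{a.e.\ on }Q.
\end{equation}
All constants, including $L'$, depend only on $n,E$. If the network is balanced, $w$ is an $L'$-solution.
\end{proposition}

\begin{proof}
Identify a vector field $\tau$ with the $(n-1)$-form $\Theta$ for which $d\varphi\wedge\Theta=\nabla\varphi\cdot\tau\,dx$. Let $\omega$ be the area form of $\Lambda_\rho\Sigma$. On the face $\Lambda_\rho\Pi$ it is $dy_1\wedge\dots\wedge dy_{n-1}$, whatever $\rho$ is. Let $\theta\ge0$ be a fixed bump function in another face, scaled to $\Lambda_\rho\Sigma$. The numbers $c_\rho\ge0$ below are still to be chosen.

If $\rho$ is not owned, let $w$ be the height of $F$ on $W_\rho$, and put $\Theta=(1+c_\rho)F^*\omega$. If $\rho$ is owned, let $w$ be the height of $G_\rho$, and put $\Theta=G_\rho^*((1+c_\rho\theta)\omega)$. On a cap attached at height $a$, write points as $sy$ with $0\le s\le1$ and $y\in\Lambda_\rho\Sigma$. There we use the height $a-(1-s)\Lambda_\rho$ and the bounded form $s^{n-1}(1+c_\rho\theta)\omega$. In each chamber $d\Theta\ge0$, with equality if there is no cap.

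The flux of $\Theta$ through $\partial W_\rho$ equals that of $F^*\omega$, except for an additional flux through the terminal door and possibly the same amount through the initial door. This amount is $c_\rho(2\Lambda_\rho)^{n-1}$ if $\rho$ is not owned, and $(m+2)\int(1+c_\rho\theta)\omega$ if it is. By (R1) and (R3), there is a constant $C_0$ such that bounded numbers $c_\rho\ge0$ make it equal to $C_0\phi_\rho$ for every $\rho$.

On a box, let $w$ be the height of $F$. Let $g_0$ and $g_1$ be the flux densities prescribed on its bottom and top faces by the adjacent chambers, leaving out of $g_1$ the additional flux of source routes. Both are comparable to $(\Lambda/\ell)^{n-1}$. By (R2) they have the same integral. No flux crosses the lateral faces, since $F^*\omega$ vanishes on them. Work in the coordinates $[-1,1]\times I$. Integrating in one variable at a time, we find a field $\xi$ on $I$ with zero normal component, $\dv\xi=(g_0-g_1)/2$, and $\|\xi\|_\infty\le C\|g_0-g_1\|_\infty$. On the box, take the divergence-free field
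\[
 \tau=\Bigl(\frac{1-x_1}2\,g_0(x')+\frac{1+x_1}2\,g_1(x'),\ \xi(x')\Bigr).
\]

The function $w$ is continuous, and the normal components of $\tau$ match across all interfaces. The only exceptions are the initial doors of source routes which are not owned, where the jump contributes positive divergence. So $\dv\tau\ge0$, with equality if there are no source routes. By \eqref{eq:singular} and positivity, almost everywhere on $Q$,
\[
 |\nabla w|\le C\Lambda/\ell,\qquad|\tau|\le C(\Lambda/\ell)^{n-1},\qquad\tau\cdot\nabla w\ge c(\Lambda/\ell)^n .
\]
Thus a constant multiple of $\tau$ is a flux for $w$. The first estimate in \eqref{eq:w} follows from \eqref{eq:range} and the finiteness of the number of types.
\end{proof}

\subsection{Constant amplitude}

\begin{proposition}\label{prop:constant}
Suppose that a network with constant $E$ has constant amplitude $\Lambda_0$. Then there is a $K$-quasiregular mapping $f$ on the interior of the union of the deep cubes, and a finite set $Z$, such that
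\[
 |f(x)|\asymp e^{h(Q)}\min\{1,\dist(x,Z)/\ell(Q)\}\qquad(x\in Q).
\]
A point of $Z\cap Q$ has distance at least $c\ell(Q)$ from the rest of $Z$, and $Z=\varnothing$ if the network is balanced. The constants depend only on $n,E,\Lambda_0$.
\end{proposition}

\begin{proof}
Take routes as in Lemma~\ref{lem:routes}, and multiply their weights by $J\Lambda_0^{1-n}$. Regard each route as a single edge. Merge the stations which are not deep into one vertex, and let the source routes start from that vertex. By (R2), we obtain a circulation. By the integrality theorem for circulations, each weight can be rounded up or down to an integer so that it remains a circulation. Owned routes keep a weight of at least one. Replace a route of weight $j$ by $j$ copies, one of which keeps the owner if there is one. Now each deep station has as many incoming routes as outgoing ordinary routes.

Carry out the construction of Section~\ref{sec:columns}, with a larger $J$. In each box, give the incoming routes and the outgoing ordinary routes the same balls $I_i$. On the corresponding sets $[-1,1]\times I_i$, replace $\chi$ by $\psi_m\circ\chi$ in the definition of $F$. The mappings on the boxes then agree with the $G_\rho$ on all interfaces, and all cross-sections are $\Lambda_0\Sigma$.

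Compose with $(t,y)\mapsto e^ty$, and with $sy\mapsto e^asy$ on a cap attached at height $a$. This gives a continuous, piecewise smooth mapping $f$ into $\R^n$. It is quasiregular by \eqref{eq:singular} and positivity. Let $Z$ be the set of preimages of the centers of the caps. These points lie in the interiors of chambers of source routes. The remaining assertions follow from \eqref{eq:range}, because the $G_\rho$ are nondegenerate and have boundedly many types.
\end{proof}

\section{The approximation theorems}\label{sec:proofs}

All three theorems follow from one local statement.

\begin{proposition}\label{prop:local}
Let $u$ be an $L$-subsolution near $\overline U$, consider a mesh with $\kappa\le\kappa(n,L)$, and let $A\ge1$. There are $K,R,C,c$, depending only on $n,L,A$, with the following property. Let $D$ be an open set such that every cube within $R$ steps of $D$ lies in $U$ and has $\Lambda\ge1/A$. Put $r_Q=\ell(Q)/\Lambda(Q)$. Then there are a $K$-quasiregular mapping $f$ on $D$ and a finite set $Z$ such that
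\begin{equation}\label{eq:local}
 \Bigl|\log|f(x)|-h(Q)-\log\min\Bigl\{1,\frac{\dist(x,Z)}{r_Q}\Bigr\}\Bigr|\le C\Lambda(Q)
\end{equation}
for $x\in D\cap Q\setminus Z$. A point of $Z\cap Q$ has distance at least $cr_Q$ from the rest of $Z$. If $u$ is an $L$-solution, then $Z=\varnothing$.
\end{proposition}

\begin{proof}
Let $U'$ be the interior of the union of the cubes within $R/2$ steps of $D$. For large $R$, Propositions~\ref{prop:network} and~\ref{prop:regularize} give an $L'$-subsolution $w$ near $\overline{U'}$ satisfying \eqref{eq:w}, with $L'=L'(n,L)$. In particular, $|\nabla w|\asymp1/r_Q$ on $Q$. Since $r_Q\le A\ell(Q)$, a partition of unity gives a positive $CA$-Lipschitz function $r_*$ on $\R^n$ with $r_*\asymp r_Q$ on each cube of $U'$. Consider the finer mesh of $\kappa'r_*$, where $\kappa'=\kappa'(n,L,A)$ is a small power of two. Let $h',\lambda',\Lambda'$ be the numbers associated with $w$ and $U'$ on this mesh.

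Clearly $\lambda'\le C\kappa'$. The reverse inequality holds on deep cubes. Indeed, the flux of $w$ is nonzero almost everywhere, so flow lines pass arbitrarily close to a point where $w$ attains its maximum on a given cube. Along them $dw/ds\ge c/r_*$, and they do not end in $U'$. Following one for a quarter of the side length, we find a neighbor on which $h'$ is larger by $c\kappa'$. Hence $\Lambda'\asymp\kappa'$ on deep cubes, with constants depending only on $n,L$.

The network which Proposition~\ref{prop:network} provides for $w$ is therefore also a network with the constant amplitude $\kappa'$, and its constant depends only on $n,L$. For large $R$, the fine cubes meeting $D$ are deep. Proposition~\ref{prop:constant} and \eqref{eq:w} now give \eqref{eq:local}, since bounded errors are absorbed by $\Lambda\ge1/A$. If $u$ is a solution, both networks are balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
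Choose $D\Subset U\Subset\Omega$. Near $\overline U$, the function $u$ is a decreasing limit of continuous subsolutions of the same equation~\cite[Chapter~7]{HKM}. By a diagonal argument, we may assume that $u$ is an $L$-subsolution. If it is constant on $D$, take constant mappings.

Otherwise use the mesh of the constant function $r=s$. Let $\eps(s)$ be the modulus of continuity of $u$ on $\overline U$. For small $s$, the cubes within $R$ steps of $D$ lie in $U$ and have positive amplitude. The function $Nu$ is again an $L$-subsolution. For all large $N$, its amplitude on these cubes lies between $1$ and $2N\eps(s)$. Proposition~\ref{prop:local}, with $A=1$, gives a $K(n,L)$-quasiregular $f$ with
\[
 \Bigl|\frac1N\log|f|-u\Bigr|\le C\eps(s)+\frac1N\log^+\frac{r_Q}{\dist(\cdot,Z)}\qquad\text{on }D\cap Q.
\]
By the separation of $Z$, the integral of the last term over $D$ is at most $C|U|/N$. If $u$ is $\A$-harmonic, this term is absent. It remains to let $s=s(N)$ tend to zero sufficiently slowly.
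\end{proof}

In the next two proofs we use that a locally bounded sequence of $K$-quasiregular mappings has a subsequence converging locally uniformly to a $K$-quasiregular mapping~\cite{Ri93}.

\begin{proof}[Proof of Theorem~\ref{thm:entire}]
We may assume that $u$ is not constant. Let $X=X_0+|x|$, with $X_0$ large, and use the mesh of $r=\kappa X/\log\log X$. Let $U$ be a large ball. There is $\vartheta=\vartheta(n,L)>0$ with
\[
 \osc_{B(x,s)}u\le C(s/t)^\vartheta\osc_{B(x,t)}u\qquad(s<t);
\]
see~\cite[Chapter~6]{HKM}. Consequently, for $x\in Q$,
\begin{equation}\label{eq:upper}
 \lambda(Q)+\osc_Qu\le C_uX^\beta(\log\log X)^{-\vartheta}.
\end{equation}
For large $X_0$, the right-hand side changes by a factor of at most two between neighbors. So it also bounds $\Lambda(Q)$, up to a constant.

Put $u^*(t)=\max_{|y|\le t}u(y)$. Harnack's inequality for $u^*(4X)-u$ and the same oscillation estimate give
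\[
 u^*(4X)-u^*(2X)\ge c\osc_{B(0,2X)}u\ge c_uX^\vartheta .
\]
We have $h(Q)\le u^*(2X)$. A point of the sphere $|y|=4X$ at which $u=u^*(4X)$ can be reached from $Q$ in at most $C\log\log X$ steps. Hence, when $X_0$ is large and $U$ contains this chain,
\[
 \Lambda(Q)\ge c_uX^\vartheta(\log X)^{-C}\ge1 .
\]
Thus Proposition~\ref{prop:local} applies, with $A=1$, to any ball $D$ once $U$ is large enough. It gives a $K(n,L)$-quasiregular mapping for which $\bigl|\log|f|-u\bigr|$ is bounded by a fixed multiple of the right-hand side of \eqref{eq:upper}. Let $D$ exhaust $\R^n$ and pass to a limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Extend $r$ by zero outside $\Omega$. Use the mesh of $\max(r,\eps)$ and the set $U=\{r>\eps\}\cap B(0,1/\eps)$. Any given $D\Subset\Omega$ has arbitrarily large depth when $\eps$ is small.

Two neighbors in $U$ with a common point $z$ lie in $B(z,r(z))$. So the upper bound in \eqref{eq:regular} gives $\osc_Qu\le A$, $\lambda\le A$, and $\Lambda\le2A$. Apply the lower bound at a point where $u$ attains its maximum on a deep cube $Q$. It gives a cube at most $C(n)$ steps away on which $h\ge h(Q)+1/A$. Hence $\Lambda(Q)\ge c/A$. By Proposition~\ref{prop:local}, there is a quasiregular $f$ on $D$ with
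\[
 |f|\asymp e^u\min\{1,\dist(\cdot,Z)/r\},
\]
where the balls $B(z,c_0r(z))$, $z\in Z$, are disjoint for some $c_0>0$.

Let $\Phi$ be a uniformly bi-Lipschitz homeomorphism which is the identity outside these balls and moves each center by half the radius. Then $\dist(x,Z)+\dist(\Phi(x),Z)\ge cr(x)$. So $g=f\circ\Phi$ satisfies $|f|+|g|\asymp e^u$ on $D\cap\Phi^{-1}(D)$. If $u$ is a solution, then $\Phi$ is the identity. Let $D$ exhaust $\Omega$ and pass to a limit.
\end{proof}

\section{Bergman embeddings}\label{sec:bergman}

Sums of quasiregular mappings are not available, but maxima of potentials are, and Theorem~\ref{thm:bounded} converts them back to mappings. Representing a weight by the moduli of two functions is familiar in the disk from Ramey and Ullrich~\cite{RU}.

\begin{proof}[Proof of Theorem~\ref{thm:bergman}]
Write $\delta_j=\delta(a_j)$, $s=(n+\alpha)/p$, and $\eps=(1+\alpha)/(2p)$. For a fixed enlargement $\Delta_j^*$ of $\Delta_j$, the local supremum estimate gives $\sup_{\Delta_j}|f|^p\le C\delta_j^{-sp}\int_{\Delta_j^*}|f|^p\delta^\alpha$. H\"older's inequality and bounded overlap then show that \eqref{eq:luecking} implies \eqref{eq:embedding}, for every $K$.

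For the converse, write $a_j=(1-\delta_j)\zeta_j$ with $|\zeta_j|=1$, and put $y_j=(1+\delta_j)\zeta_j$. Given finitely many numbers $c_j>0$, define $u$ by
\[
 e^{u(x)}=e^{2s|x|}\,\delta(x)^{-\eps}\max_j\frac{c_j\delta_j^\eps}{|x-y_j|^s}.
\]
Then $e^u\ge c\,c_j\delta_j^{-s}$ on $\Delta_j$. Since $\alpha-\eps p>-1$, summation over dyadic shells around $y_j$ gives
\[
 \int_\B|x-y_j|^{-n-\alpha}\,\delta^{\alpha-\eps p}\,dx\le C\sum_{i\ge0}(2^i\delta_j)^{-\eps p}\le C\delta_j^{-\eps p}.
\]
Therefore $\int_\B e^{pu}\delta^\alpha\,dx\le C\sum c_j^p$.

If $|y|>1$, then $2x\cdot(x-y)\le|x-y|^2$. So the radial derivative of $\log|x-y|$ is at most $\min\{1/(2|x|),1/\delta(x)\}<2$. It follows that, almost everywhere,
\[
 \frac x{|x|}\cdot\nabla u\ge\frac\eps\delta,\qquad|\nabla u|\le\frac{3s+\eps}\delta .
\]
The field $\delta^{1-n}x/|x|$ has nonnegative divergence, so a constant multiple of it is a flux for $u$. Also \eqref{eq:regular} holds with $r=\kappa\delta$. The constants $L$ and $A$ depend only on $n,p,\alpha$, and not on the $c_j$. Theorem~\ref{thm:bounded} gives $K_0(n,p,\alpha)$-quasiregular mappings with $|f|+|g|\asymp e^u$. Applying \eqref{eq:embedding} to both, we obtain
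\[
 \sum_jc_j^q\,\delta_j^{-sq}\mu(\Delta_j)\le C\int_\B\bigl(|f|^q+|g|^q\bigr)\,d\mu\le C\Bigl(\sum_jc_j^p\Bigr)^{q/p}.
\]
The dual of $\ell^{p/q}$ is $\ell^{p/(p-q)}$, and \eqref{eq:luecking} follows.
\end{proof}

\subsection*{Further questions}

Our distortion bounds come from finiteness arguments and are not explicit. In particular, we do not know whether the threshold in Theorem~\ref{thm:bergman} can be taken independent of $p$ and $\alpha$. We also do not know whether every $\A$-harmonic function in a ball, without the hypothesis \eqref{eq:regular}, differs by a bounded function from $\log|f|$ for some quasiregular $f$.

\appendix

\section{Proof of the filling lemma}\label{app}

We use general position, regular neighborhoods, and three facts from~\cite{RS}. The union of two PL $n$-balls along an $(n-1)$-ball in their boundaries is a PL ball. The closure of the complement of a PL $n$-ball in $S^n$ is a PL ball. A PL homeomorphism between the boundaries of two PL balls extends over the balls by coning. We regard $Y$ as $S^n$ with one or two open balls removed. Interiors and frontiers of subsets of $Y$ are taken relative to $Y$.

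\begin{proof}[Proof of Lemma~\ref{lem:filling}]
We modify $F$ several times, keeping its name.

\emph{Step 1: isolating the negative part.} Let $\Delta$ be a simplex on which $F$ reverses orientation. It does not meet $W_0$, so $F(\Delta)$ lies in the interior of a slightly larger concentric simplex $\Delta'\subset(a,b)\times\Int\Pi$. Map a smaller concentric simplex $B\subset\Int\Delta$ affinely onto $\Delta'$, matching corresponding vertices. Map the shell $\Delta\setminus\Int B$ by a PL homeomorphism onto the shell $\Delta'\setminus\Int F(\Delta)$, extending the given boundary values. This homeomorphism interchanges the inner and outer boundaries, so it is positive. Thus we may assume that $F$ is positive outside disjoint simplices $B_1,\dots,B_k\subset\Int W\setminus\mathcal C$. Near $\partial B_i$, it maps the outside of $B_i$ homeomorphically to the \emph{inside} of $F(B_i)$.

\emph{Step 2: grafting.} Let $S\subset Y$ be a compact locally flat PL $(n-1)$-manifold, which is a vertical product near $\partial Y$. Suppose that a PL mapping $F:X\to Y$ takes a neighborhood of a set $\widetilde S$ by a positive homeomorphism onto a neighborhood of $S$, with $F(\widetilde S)=S$. Cut $X$ along $\widetilde S$, cut a new copy of $Y$ along $S$, and join the banks crosswise.

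In detail, open the slit $S$ to a thin regular neighborhood $H$. There is a PL mapping $q:Y\setminus\Int H\to Y$ which is the identity away from $H$, takes $Y\setminus H$ homeomorphically onto $Y\setminus S$, and folds the frontier of $H$ onto $S$. Let $\iota$ be the involution of this frontier which exchanges the two banks. Transfer $H$ and $q$ to $X$ by $F$, obtaining $\widetilde H$ and $\tilde q$. Attach the \emph{sheet} $Y\setminus\Int H$ to $X\setminus\Int\widetilde H$ by $\iota\circ F$. Since $q\circ\iota=q$, the mappings $F\circ\tilde q$ and $q$ agree along the seam. Since $\iota$ reverses orientation, the orientations of the two parts are compatible. We obtain a PL mapping of the new space into $Y$, which is positive on the sheet and near the seam.

Put $J_0=[a,b]$ if $a'=a$. Otherwise put $J_0=[a'',b]$ with $a'<a''<b$. A \emph{straight slit} is a set $J_0\times s$, where $s$ is a small $(n-2)$-cube inside a face of $\Sigma$. For a straight slit, $\widetilde H$ is a ball. So is the sheet, because it is the closed complement of the ball $H\cup(S^n\setminus Y)^-$. Hence grafting along a straight slit replaces one ball by another, and we identify the new space with $X$. On the levels $a$ and $b$, all choices of $s,H,q$ and of this identification are fixed in advance, in terms of $n,M,m$ only.

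Fix disjoint $(n-2)$-cubes $s_0,s_1\subset\Int I$, and let $m\ge k$. Graft in $\mathcal C$ along $J_0\times s_1$, leaving a neighborhood of $J_0\times s_0$ unchanged. In the new sheet, graft along $m$ disjoint straight slits outside $[a,b]\times\Pi$. Each of these $m$ sheets contains a copy of $[a,b]\times\Pi$. For $i\le k$, let $B_i'$ be the copy of $F(B_i)$ in the $i$th of them. Near $\partial B_i'$, the mapping $F$ takes the outside of $B_i'$ to the \emph{outside} of $F(B_i)$.

\emph{Step 3: trading folds for handles.} Remove the interiors of all $B_i$ and $B_i'$, and identify the points of $\partial B_i$ and $\partial B_i'$ which have the same image. Call the result $W'$. By the descriptions just given, $F$ induces a positive mapping $F':W'\to Y$, which is a local homeomorphism along the $k$ identified spheres. The folds are gone, but $W'$ has $k$ more handles than $W$. One more graft will remove them.

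Choose points $p_i\in\partial B_i$ and $p_i'\in\partial B_i'$ which have been identified. Let the \emph{axis} be the arc in $\mathcal C$ lying over $J_0\times\{y_0\}$, where $y_0$ is the center of $s_0$. The interior of $W$ remains connected when the $2k$ balls and the branch set of $F$, which has codimension two, are removed. So we can join the axis to all the points $p_i,p_i'$ by disjoint polygonal arcs which otherwise avoid the balls, and along which $F'$ is a local homeomorphism. Their images avoid $\partial Y$. Let the arcs leave the axis within the hyperplane of $J_0\times s_0$. In $W'$ they form $k$ arcs with both ends on the axis, the $i$th of which crosses the $i$th sphere once. Since $n\ge3$, a small perturbation makes $F'$ injective on the union of these arcs and the axis. It then embeds a neighborhood of this graph.

Thicken the axis to a narrow $(n-1)$-dimensional ribbon, which widens to $J_0\times s_0$ near $\partial Y$. Attach to it narrow bands $[0,1]\times[-1,1]^{n-2}$ along the $k$ arcs, crossing the spheres transversally. Graft along the resulting set $\widetilde S$. We obtain a space $W''$ and a positive mapping $F'':W''\to Y$. The neighborhood $H$ consists of a ball $H_0$, which meets $\partial Y$ as for a straight slit, and $k$ one-handles $H_1,\dots,H_k$.

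\emph{Step 4: $W''$ is homeomorphic to $W$.} Let $V_i\cong S^{n-1}\times[-1,1]$ be a thin bicollar of the $i$th sphere in $W'$. We can arrange that it meets $\widetilde H$ in $D_i\times[-1,1]$, where $D_i$ is an $(n-1)$-ball, and that this set is a middle slice of the handle $\widetilde H_i$. Removing the slice divides the handle into two \emph{stubs}. The sets
\[
 P_i=(S^{n-1}\setminus\Int D_i)\times[-1,1]
\]
are balls, and they survive in $W''$.

Let $R\subset W$ be the union of $\widetilde H_0$, the $2k$ stubs, and the $2k$ balls $B_i,B_i'$ with their halves of the bicollars. These balls are joined along $(n-1)$-balls in the pattern of a tree, so $R$ is a ball. Let
\[
 R''=(Y\setminus\Int H)\cup P_1\cup\dots\cup P_k\subset W''.
\]
By construction, $W''$ is obtained from $W$ by replacing $R$ with $R''$.

The ball $P_i$ is attached to the sheet along $\partial D_i\times[-1,1]$, by a homeomorphism onto the lateral boundary of the middle slice of $H_i$. Coning, first over the two end discs and then over the interior, extends this to a homeomorphism of $P_i$ onto that slice. Hence $R''$ is PL homeomorphic to $Y$ with only $H_0$ and the $2k$ stubs removed. This is the closed complement in $S^n$ of a ball. So $R''$ is a ball, whether or not the handles are knotted.

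The boundaries of $R$ and $R''$ consist of their common frontier and of one or two discs lying over $\partial Y$. Identify these discs as for a straight slit, and cone. This gives a PL homeomorphism $\Psi:W\to W''$ which is the identity outside $R$. The mapping $G=F''\circ\Psi$ is positive. On $\partial W\setminus W_0$ it equals the original $F$. On each component of $W_0$ it results from $m+2$ grafts, all fixed in advance, and each of them adds one preimage to almost every point of $\Sigma$. These grafts define $\psi_m$.
\end{proof}

\end{document}
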